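\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\begin{document}
\title{\textbf{Every continuous nonlinear expectation is a limit of $g$-expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}\ \ We study whether $g$-expectations are general enough to describe all regular nonlinear expectations, and prove that they are, up to a limit. Every monotone, constant-preserving functional that is continuous under bounded convergence is the pointwise limit of a sequence of Lipschitz $g$-expectations on the same Brownian filtration. No domination, convexity, translation invariance or independence of increments is assumed. On a finite set of dates, the axioms of an $\F$-expectation characterize the continuous limits of conditional $g$-expectations. On the whole time interval, every continuous $\F$-expectation is the limit in Ces\`aro mean of one such sequence. In particular, expected shortfall is a limit of time-consistent monetary risk measures. This needs nonconvex generators: the mean is the only continuous law-invariant coherent risk measure that is a limit of convex $g$-expectations.

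\section{Introduction}

The $g$-expectation of Peng \cite{P97} evaluates a random variable by solving a backward stochastic differential equation (BSDE). Coquet et al. \cite{CH} took its basic properties as the axioms of a filtration-consistent nonlinear expectation ($\F$-expectation), and asked whether every sufficiently regular $\F$-expectation comes from a BSDE (see also \cite{P10}). They proved this for translation invariant $\F$-expectations satisfying
\[
\E[\xi+\eta]-\E[\xi]\leq\E^{\mu|z|}[\eta].\tag{1.1}
\]
The result was extended to evaluations by Peng \cite{P05}, to general filtrations by Cohen \cite{Co}, and to non-Lipschitz generators by Hu et al. \cite{HM} and Zheng and Li \cite{ZL}, always under a domination condition. Zheng \cite{Z24} treated translation invariant $\F$-expectations with independent increments, under either absolute continuity in time or a local form of (1.1). For the convex case, see Delbaen et al. \cite{DPR} and Zheng \cite{Z25}.

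The hypotheses of these theorems cannot all be replaced by continuity. For example, $(E[\xi^3|\F_t])^{1/3}$ is a continuous and strictly monotone $\F$-expectation which solves no BSDE (see Example 4.6). For a general continuous nonlinear expectation, the natural question is therefore whether it is a limit of $g$-expectations.

The main objective of this paper is to answer this question. Our only regularity assumption is the bounded convergence theorem. Let $\mathbb T$ be a finite set of dates containing $0$ and $T$. We prove that continuous operators $(\E_t)_{t\in\mathbb T}$ satisfy the axioms of an $\F$-expectation if and only if there are Lipschitz generators $g_n$, with $g_n(t,y,0)=0$, such that
\[
\E^{g_n}_t[\xi]\longrightarrow\E_t[\xi]\ \text{ in probability},\qquad\forall\xi\in L^\infty(\F_T),\ \forall t\in\mathbb T\tag{1.2}
\]
(see Theorem 4.1). The generators can be taken independent of $y$ exactly when $\E$ is translation invariant. For a continuous $\F$-expectation on $[0,T]$, we obtain one sequence such that
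\[
\frac1N\sum_{n=1}^NE\big|\E^{g_n}_t[\xi]-\E_t[\xi]\big|\longrightarrow0,\qquad\forall\xi\in L^\infty(\F_T),\ \forall t\in[0,T]\tag{1.3}
\]
(see Theorem 4.4). In both results the sequence does not depend on $\xi$, and the filtration is not enlarged.

When $\mathbb T=\{0,T\}$, consistency imposes nothing. So (1.2) applies to expected shortfall, expectiles, continuous Choquet integrals and rank-dependent certainty equivalents. This contrasts with several rigidity theorems. Kupper and Schachermayer \cite{KS} showed that law invariance and time consistency lead to entropic risk measures, and Bensaid et al. \cite{BD} obtained the counterpart for quadratic BSDEs. Chen et al. \cite{CCD} showed that a $g$-expectation which is a Choquet integral is linear. Our result shows that these obstructions disappear under pointwise limits. On finite trees, the approximation of static risk measures by time-consistent coherent ones was studied by Iancu et al. \cite{IPS}.

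The second objective is to show that convexity restores rigidity. If a continuous law-invariant functional is a pointwise limit of $g$-expectations with convex generators, then its derivative at $0$ is the mean (see Theorem 5.1). Thus expected shortfall can be approximated by nonconvex $g$-expectations, but not by convex ones.

The proof of (1.2) has two ingredients. The first is a countable family of upper and lower bounds for $\E$, built from entropic expectations. This is related to the description of monetary risk measures as lower envelopes of convex ones in Jia et al. \cite{JXZ}. The second is a special BSDE, which we call a gate. It compares the values on two branches of the filtration, and ignores the first unless it lies sufficiently far below the second. It relies on the failure of strict comparison for non-Lipschitz generators (see Jia \cite{J}). We impose the bounds one after another by gates on short time intervals. Each gate uses a fair coin, so the construction is insensitive to changes of $\xi$ on small events. This is why one sequence works for all $\xi$.

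These are approximation theorems for bounded variables. They give no rate and no limiting generator, and they do not determine which $\F$-expectations are exactly $g$-expectations. We also do not know whether the Ces\`aro mean in (1.3) can be removed.

The paper is organized as follows. Section 2 contains a stability result for BSDEs and introduces the gates. Section 3 constructs the approximating $g$-expectations. Section 4 proves (1.2) and (1.3). Section 5 treats convex generators. The Appendix contains the computation behind the gates.

\section{Some results on BSDEs}

Let $B=(B^1,\dots,B^d)$ be a standard Brownian motion on $(\Omega,\F,P)$, let $(\F_t)_{t\geq0}$ be its augmented filtration, and fix $T>0$. Write $L^\infty_t:=L^\infty(\F_t)$ and $E_t:=E[\cdot|\F_t]$. Relations between random variables hold almost surely. We say that $\xi_n\to\xi$ \emph{boundedly} if $\sup_n\|\xi_n\|_\infty<\infty$ and $\xi_n\to\xi$ in probability. We write
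\[
X_n\preceq Y_n\quad\text{if}\quad(X_n-Y_n)^+\to0\ \text{in probability}.
\]

\noindent\textbf{Definition 2.1} For $s\leq t$, a map $F:L^\infty_t\to L^\infty_s$ is an \emph{$(s,t)$-expectation} if it satisfies

(F1) Constant preservation: $F\xi=\xi$ for $\xi\in L^\infty_s$;

(F2) Monotonicity: $F\xi\geq F\eta$ for $\xi\geq\eta$;

(F3) 0-1 law: $F(1_A\xi)=1_AF\xi$ for $A\in\F_s$.

\noindent A map $F$ is \emph{continuous} if $F\xi_n\to F\xi$ in probability whenever $\xi_n\to\xi$ boundedly. It is \emph{translation invariant} if $F(\xi+\zeta)=F\xi+\zeta$ for $\zeta\in L^\infty_s$. Let $\{0,T\}\subset\mathbb T\subset[0,T]$. An \emph{$\F$-expectation on $\mathbb T$} is a family of $(t,T)$-expectations $\E_t$, $t\in\mathbb T$, satisfying

(F4) Consistency: $\E_s[\E_t[\xi]]=\E_s[\xi]$ for $s\leq t$ in $\mathbb T$.

\noindent It is continuous (resp. translation invariant) if each $\E_t$ is.\\

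We consider the BSDE$(g,\xi)$:
\[
Y_t=\xi+\int_t^Tg(r,Y_r,Z_r)dr-\int_t^TZ_r\cdot dB_r,\qquad t\in[0,T].\tag{2.1}
\]
Let $\mathcal L$ be the set of progressively measurable generators which are Lipschitz in $(y,z)$, uniformly in $(t,\omega)$, and satisfy $g(t,y,0)=0$. Let $\mathcal L^z$ consist of those independent of $y$. A generator given on a subinterval is extended by zero. For $g\in\mathcal L$, set $\E^g_t[\xi]:=Y_t$.

We use the following standard facts (see \cite{P97,EPQ}). The family $\E^g$ is a continuous $\F$-expectation on $[0,T]$ with continuous paths, and (F1)--(F4) also hold at stopping times. It is translation invariant if $g\in\mathcal L^z$, and convex if moreover $g$ is convex in $z$. On an event $A\in\F_s$, the value $\E^g_s[\xi]$ depends only on the restrictions of $\xi$ to $A$ and of $g$ to $[s,T]\times A$.\\

\noindent\textbf{Lemma 2.2} \emph{Let $F_n:L^\infty_t\to L^\infty_T$ be monotone and let $F$ be continuous. Suppose that $F_n\eta\to F\eta$ in probability for every $\eta$. If $\xi_n\to\xi$ boundedly, then $F_n\xi_n\to F\xi$ in probability.}\\

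\noindent\emph{Proof.} By a subsequence argument, we may assume $\xi_n\to\xi$ a.s. Set $\bar\xi_m:=\sup_{n\geq m}\xi_n$. Then $F_n\xi_n\preceq F\bar\xi_m$ for each $m$, and $F\bar\xi_m\to F\xi$. Hence $F_n\xi_n\preceq F\xi$. The lower bound is symmetric.\ \ $\Box$\\

Now let $f(t,z)$ be a progressively measurable generator with $f(t,0)=0$. Suppose that for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
|f(t,z)-f(t,z')|\leq\varepsilon+C_\varepsilon(1+|z|+|z'|)|z-z'|.\tag{2.2}
\]
Then $f$ is continuous in $z$ with quadratic growth. By Kobylanski \cite{K}, the BSDE$(f,\xi)$ has a solution $(Y,Z)$ with $Y$ bounded for each $\xi\in L^\infty_T$. The next lemma follows from the usual BMO linearization (see, e.g., \cite{BE}).\\

\noindent\textbf{Lemma 2.3} \emph{(i) Let $\bar Y$ be bounded with $d\bar Y_t=-k_tdt+\bar Z_t\cdot dB_t$, where $\int\bar Z\cdot dB$ is a BMO martingale. If $k\geq f(\cdot,\bar Z)$ and $\bar Y_T\geq\xi$, then $\bar Y\geq Y$. The same holds with all inequalities reversed. In particular, $Y$ is unique.}

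\emph{(ii) Let $(Y^n,Z^n)$ solve the BSDE$(f_n,\xi_n)$, where $|Y^n|\leq M$ and $\xi_n\to\xi$ boundedly. Suppose that $|f_n(t,y,z)|\leq C(1+|z|^2)$ for $|y|\leq M$, and that $f_n\to f$ uniformly in $(t,\omega)$, $|y|\leq M$ and $|z|\leq R$, for each $R$. Then $\sup_t|Y^n_t-Y_t|\to0$ in probability.}\\

\noindent\emph{Proof.} Consider a bounded solution of a BSDE with quadratic growth. It\^o's formula for $e^{aY}$, with $a$ large, bounds the BMO norm of its martingale part in terms of $T$, $\|Y\|_\infty$ and the growth constant.

Proof of (i): By (2.2), $f(\cdot,\bar Z)-f(\cdot,Z)=\beta\cdot(\bar Z-Z)+e$, where $|e|\leq\varepsilon$ and $\int\beta\cdot dB$ is BMO. Under the Girsanov measure with drift $\beta$, the bounded process $\bar Y_t-Y_t-\varepsilon t$ is a supermartingale. So $\bar Y-Y\geq-\varepsilon T$, and we let $\varepsilon\to0$.

Proof of (ii): There are $\varepsilon_n\to0$, $R_n\to\infty$ and a constant $C'$ such that, for $|y|\leq M$,
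\[
|f_n(t,y,z)-f(t,z)|\leq\varepsilon_n+C'|z|^21_{\{|z|>R_n\}}.
\]
Moreover,
\[
|Z^n|^21_{\{|Z^n|>R_n\}}\leq4|Z|^21_{\{|Z|>R_n/2\}}+4|Z^n-Z|^2.
\]
Hence, for fixed $\varepsilon$, we can write $f_n(\cdot,Y^n,Z^n)-f(\cdot,Z)=\beta^n\cdot(Z^n-Z)+e^n$ with
\[
|\beta^n|\leq C'_\varepsilon(1+|Z|+|Z^n|),\qquad|e^n|\leq\varepsilon+\varepsilon_n+4C'|Z|^21_{\{|Z|>R_n/2\}}.
\]
The BMO norms of $\int\beta^n\cdot dB$ are bounded in $n$. So their stochastic exponentials satisfy a reverse H\"older inequality with constants independent of $n$ (see \cite[Chapter 3]{Ka}). By Girsanov's theorem, there are $q>1$ and $C''$, depending on $\varepsilon$ but not on $n$, such that
\[
|Y^n_t-Y_t|\leq(\varepsilon+\varepsilon_n)T+C''\big(E_t[\zeta_n^q]\big)^{1/q},
\]
where
\[
\zeta_n:=|\xi_n-\xi|+4C'\int_0^T|Z_r|^21_{\{|Z_r|>R_n/2\}}dr.
\]
By the energy inequality for BMO martingales, $\int_0^T|Z_r|^2dr$ has all moments. Thus $\zeta_n\to0$ in $L^q$. Apply Doob's maximal inequality and let $\varepsilon\to0$.\ \ $\Box$\\

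We now introduce the gates. The generator
\[
h(z):=-16\Big(\operatorname{sgn}(z^1)\sqrt{|z^1|}+|z|^2\Big)\tag{2.3}
\]
satisfies (2.2). Let $A:=\{B^1_1>0\}$. For $a,b\in\R$, let $G(a,b)$ be the initial value of the bounded solution of the BSDE on $[0,1]$ with generator $h$ and terminal value $a1_A+b1_{A^c}$. The following result is proved in the Appendix.\\

\noindent\textbf{Proposition 2.4} \emph{$G$ is continuous and nondecreasing in each variable. It has the form $G(a,b)=b-\Theta(b-a)$, and there is $\kappa>0$ such that}
\[
\Theta=0\ \text{on}\ (-\infty,\kappa],\qquad\Theta>0\ \text{on}\ (\kappa,\infty),\qquad\Theta(x)\geq x-17.\tag{2.4}
\]

Let $u$ be a $C^2$ diffeomorphism of $\R$, increasing or decreasing. Set
\[
G_u(a,b):=u^{-1}\big(G(u(a),u(b))\big),\qquad h_u(y,z):=\frac{h(u'(y)z)+\frac12u''(y)|z|^2}{u'(y)}.
\]
Then $G_u$ is continuous, nondecreasing in each variable, and lies between $a\wedge b$ and $a\vee b$. By It\^o's formula, $Y$ solves a BSDE with generator $h_u$ if and only if $u(Y)$ solves one with generator $h$.

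By mollification and truncation, fix deterministic Lipschitz functions $h_{u,n}(y,z)$ such that $h_{u,n}(y,0)=0$, $|h_{u,n}|\leq|h_u|+1$, and $h_{u,n}\to h_u$ locally uniformly. If $u$ is linear, we choose them independent of $y$. For an interval $I=[r,r+\ell]$, set $A(I):=\{B^1_{r+\ell}>B^1_r\}$. The \emph{$n$-th $u$-gate on $I$} is the generator
\[
\ell^{-1}h_{u,n}(y,\sqrt\ell\,z),\qquad t\in I.
\]

\noindent\textbf{Lemma 2.5} \emph{Fix $u$ and intervals $I_n=[r_n,r_n']$. Let $a_n,b_n\in L^\infty_{r_n}$ and $\eta_n\in L^\infty_{r_n'}$ be uniformly bounded. Let $V_n$ be the value at time $r_n$ of the $n$-th $u$-gate on $I_n$ with terminal value $\eta_n$. Then}
\[
\eta_n\preceq a_n1_{A(I_n)}+b_n1_{A(I_n)^c}\quad\Longrightarrow\quad V_n\preceq G_u(a_n,b_n).
\]
\emph{The same holds with both relations reversed.}\\

\noindent\emph{Proof.} First consider $I=[0,1]$ and fix $M,\varepsilon>0$. We claim that there is $C$ such that, for all $n\geq C$, $a,b\in[-M,M]$ and $\|\eta\|_\infty\leq M$,
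\[
\E^{h_{u,n}}_0[\eta]\leq G_u(a,b)+\varepsilon+CE\big[(\eta-a1_A-b1_{A^c})^+\big].\tag{2.5}
\]
Otherwise, for $C=k$, there are $n_k\geq k$ and $a^k,b^k,\eta^k$ violating (2.5). The last expectation is then at most $2M/k$. Along a subsequence, $a^k\to a$ and $b^k\to b$. So
\[
\eta^k\vee(a^k1_A+b^k1_{A^c})\longrightarrow a1_A+b1_{A^c}\quad\text{boundedly}.
\]
Let $Y^k$ be the solution with generator $h_{u,n_k}$ and the left side as terminal value. By It\^o's formula, $u(Y^k)$ satisfies the hypotheses of Lemma 2.3(ii) with $f=h$. Thus $Y^k_0\to G_u(a,b)$. By monotonicity this contradicts the failure of (2.5).

The gate is deterministic, and the increments of $B$ after $r_n$ are independent of $\F_{r_n}$. So we may freeze the path up to $r_n$ and rescale $I_n$ to $[0,1]$. Then (2.5) gives
\[
V_n\leq G_u(a_n,b_n)+\varepsilon+CE_{r_n}\big[(\eta_n-a_n1_{A(I_n)}-b_n1_{A(I_n)^c})^+\big],\qquad n\geq C.
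\]
This proves the first assertion. The second is proved in the same way.\ \ $\Box$

\section{The approximating $g$-expectations}

For a bounded progressively measurable process $\theta$, let $Q^\theta$ be the Girsanov measure on $\F_T$ with drift $\theta$. The densities of these measures are $L^1$-dense in the set of all probability densities. Indeed, a density bounded above and away from zero is a stochastic exponential, and one truncates its drift and applies Scheff\'e's lemma. Since $L^1(\F_T)$ is separable, we can fix a countable family $\mathcal Q$ of such measures whose densities are still dense.

Let $S_s\eta$ be the smallest $\F_s$-measurable majorant of $\eta$. For $Q\in\mathcal Q$ and positive integers $m,\lambda$, define
\[
R_s\eta:=\frac1m\log E^Q[e^{m\eta}|\F_s],\qquad\Lambda(a,b):=b+\lambda\Theta\Big(\frac{a-b}\lambda\Big),\qquad\Pi_s\eta:=\Lambda(S_s\eta,R_s\eta).
\]
Note that $\Lambda=G_u$ for $u(y)=-y/\lambda$, and that $\Pi_s$ is a translation invariant $(s,T)$-expectation. By (2.4),
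\[
R_s\eta\leq\Pi_s\eta,\qquad S_s\eta\leq\Pi_s\eta+17\lambda,\qquad\Lambda(a,b)=b\ \text{ if }a-b\leq\kappa\lambda.\tag{3.1}
\]
The term $S_s$ is needed because continuity is assumed only along uniformly bounded sequences.\\

\noindent\textbf{Definition 3.1} A \emph{test} is a tuple $\pi=(Q,m,\lambda,\alpha,\alpha',c,c')$, where $Q,m,\lambda$ are as above and $\alpha<\alpha'\leq c<c'$ are rational. For an $(s,t)$-expectation $F$, let $D_\pi(F)\in\F_s$ be the complement of the essential union of the events
\[
\{\Pi_s\eta\leq\alpha',\ F\eta>c\},\qquad\eta\in L^\infty_t.
\]

There are countably many tests. To each test we attach a smooth increasing diffeomorphism $\phi$ of $\R$ such that $\phi(a)>a$ for all $a$, $\phi(\alpha)=c'$, and
\[
\phi(a)\geq c\wedge(a+17\lambda)\ \text{ for }a\leq\alpha',\qquad\phi(a)\geq a+17\lambda\ \text{ for }a\geq\alpha'.\tag{3.2}
\]
For example, let $\phi$ stay in $(c,c']$ on a long interval to the left of $\alpha$, rise steeply on $[\alpha,\alpha']$, and have slope one at both ends. When only translation invariant operators are considered, we drop (3.2) and take instead
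\[
\phi(a):=a+c'-\alpha.\tag{3.3}
\]
In both cases,
\[
F\eta\leq\phi(\Pi_s\eta)\quad\text{on }D_\pi(F),\qquad\forall\eta\in L^\infty_t.\tag{3.4}
\]
In the first case, this follows from (3.2) and $F\eta\leq S_s\eta\leq\Pi_s\eta+17\lambda$. In the second case, apply the definition of $D_\pi(F)$ to $\eta-\Pi_s\eta+\alpha'$.

Since $\phi$ has no fixed point, there is a smooth increasing diffeomorphism $u$ with $u\circ\phi=u+\kappa$. To obtain it, define $u$ on $[0,\phi(0)]$ with matching germs at the endpoints, and extend it by the equation. In the case (3.3) we take $u$ linear. By (2.4), the function $\Gamma:=G_u$ satisfies
\[
\Gamma(a,b)=b\ \text{ if }b\leq\phi(a),\qquad\Gamma(a,b)<b\ \text{ if }b>\phi(a).\tag{3.5}
\]

For the proof of (1.3), we must allow the initial time to vary. We use the following assumption.
\begin{itemize}
\item[(A)] $s\leq s_n<t\leq T$ and $s_n\to s$. Each $F_n$ is an $(s_n,t)$-expectation, $F$ is a continuous $(s,t)$-expectation, and $F_n\eta\to F\eta$ in probability for every $\eta\in L^\infty_t$.
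\end{itemize}
The next lemma says that the bounds (3.4) are asymptotically sharp.\\

\noindent\textbf{Lemma 3.2} \emph{Assume (A). Let $\xi\in L^\infty_t$, let $\lambda$ be a positive integer, and let $\varepsilon>0$ be rational. There are finitely many tests $\pi_i$ with this $\lambda$, and events $O_i\in\F_s$, such that}
\[
\liminf_nP\Big(\bigcup_i\big(O_i\cap D_{\pi_i}(F_n)\big)\Big)\geq1-\varepsilon,
\]
\emph{and such that, on $O_i$, the data of $\pi_i$ satisfy $\phi(R_s\xi)\leq F\xi+3\varepsilon$.}\\

\noindent\emph{Proof.} \textbf{Step 1.} Set $M:=\|\xi\|_\infty$ and $L:=M+1+17\lambda$. For each $m$, choose $Q_m\in\mathcal Q$ whose density $N_m$ satisfies
\[
E\big|N_m-e^{-m\xi}/E[e^{-m\xi}]\big|\leq e^{-m^2}.
\]
Let $R^m$ correspond to $(Q_m,m)$, and define
\[
\mathcal C_{m,n}:=\{\eta\in L^\infty_t:\ \eta\leq L,\ R^m_{s_n}\eta\leq R^m_{s_n}\xi+1/m\},\qquad H_{m,n}:=\operatorname*{ess\,sup}_{\eta\in\mathcal C_{m,n}}F_n\eta.
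\]
For $\eta\in\mathcal C_{m,n}$ we have $E[N_me^{m\eta}]\leq eE[N_me^{m\xi}]$. Hence
\[
E\big[e^{m(\eta-\xi)}\big]\leq e+(1+e)e^{m(M+L)-m^2},\tag{3.6}
\]
which is bounded in $m$. We claim that for some $m$,
\[
\limsup_nP(H_{m,n}>F\xi+\varepsilon)\leq\varepsilon.\tag{3.7}
\]
The set $\mathcal C_{m,n}$ is stable under pasting along events in $\F_{s_n}$. So its image under $F_n$ is directed upwards. If (3.7) failed for all $m$, there would be $n_m\uparrow\infty$ and $\eta_m\in\mathcal C_{m,n_m}$ with $P(F_{n_m}\eta_m>F\xi+\varepsilon)>\varepsilon$. By (3.6), $\eta_m\vee\xi\to\xi$ boundedly. This contradicts Lemma 2.2 and monotonicity.

\textbf{Step 2.} Fix $m$ as in (3.7), write $R=R^m$, and set
\[
\Omega_n:=\Big\{H_{m,n}\leq F\xi+\varepsilon,\ |R_{s_n}\xi-R_s\xi|\leq\frac1{3m}\Big\}\in\F_{s_n}.
\]
The process $R_\cdot\xi$ is continuous, so $\liminf_nP(\Omega_n)\geq1-\varepsilon$. For integers $i,j$, put
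\[
\alpha:=\frac i{3m},\qquad\alpha':=\frac{i+1}{3m},\qquad c:=j\varepsilon,\qquad c':=(j+1)\varepsilon,
\]
\[
O:=\Big\{\alpha-\frac1{3m}<R_s\xi\leq\alpha,\ \ c-2\varepsilon<F\xi\leq c-\varepsilon\Big\}.
\]
Finitely many of the events $O$ cover $\Omega$. On $O\cap\Omega_n$, we have $H_{m,n}\leq c$ and $\alpha'\leq R_{s_n}\xi+1/m\leq M+1$.

Let $\eta\in L^\infty_t$ and $O':=O\cap\Omega_n\cap\{\Pi_{s_n}\eta\leq\alpha'\}$. By (3.1), $\eta1_{O'}+\xi1_{(O')^c}\in\mathcal C_{m,n}$. So $F_n\eta\leq c$ on $O'$.

Discard those $O$ for which $P(O\cap\Omega_n)=0$ for all $n$. For the others, the choice $\eta=\alpha'$ gives $\alpha'\leq c$. Thus $\pi=(Q_m,m,\lambda,\alpha,\alpha',c,c')$ is a test, and we have shown that $O\cap\Omega_n\subset D_\pi(F_n)$. Finally, on $O$ we have $\phi(R_s\xi)\leq\phi(\alpha)=c'\leq F\xi+3\varepsilon$.\ \ $\Box$\\

We now construct the generators. For a sign $\sigma=\pm1$, write
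\[
F^\sigma\eta:=\sigma F(\sigma\eta),\qquad g^\sigma(r,y,z):=\sigma g(r,\sigma y,\sigma z),
\]
so that $\E^{g^\sigma}_r=(\E^g_r)^\sigma$. Fix a list $(\pi_k,\sigma_k)_{k\geq1}$ in which every pair of a test and a sign occurs infinitely often. The data attached to $\pi_k$ carry the index $k$, and $\theta^k$ is the drift of its measure.

Let $F$ be an $(s,t)$-expectation with $s<t$, and let $n\geq1$. Set
\[
r_k:=s+\frac{k(t-s)}{n+2},\qquad I_k:=[r_{k-1},r_k],\qquad A_k:=A(I_k),\qquad D_k:=D_{\pi_k}(F^{\sigma_k}).
\]
For $1\leq k\leq n$, define a generator $p_k$ on $[r_k,t]$ as follows.
\begin{itemize}
\item On $I_{k+1}$, it is the $n$-th $u$-gate for $u(y)=-y/\lambda_k$.
\item After $r_{k+1}$, it is $n|z|$ on $A_{k+1}$, and $\theta^k_r\cdot z+\frac{m_k}2(|z|^2\wedge n)$ on $A_{k+1}^c$.
\end{itemize}
Let $q_{n+1}:=0$ on $[r_n,t]$. For $k=n,\dots,1$, define $q_k$ on $[r_{k-1},t]$ as follows.
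\begin{itemize}
\item On $I_k$, it is $1_{D_k}\gamma_k^{\sigma_k}$, where $\gamma_k$ is the $n$-th $u_k$-gate on $I_k$.
\item After $r_k$, it is $p_k^{\sigma_k}$ on $A_k\cap D_k$, and $q_{k+1}$ elsewhere.
\end{itemize}
Finally set $g_n[F]:=q_1$. This generator is pasted from finitely many Lipschitz generators which vanish at $z=0$. So $g_n[F]\in\mathcal L$. With the choice (3.3), all the functions $u$ are linear, and $g_n[F]\in\mathcal L^z$.\\

\noindent\textbf{Proposition 3.3} \emph{Assume (A). If $\xi_n\to\xi$ boundedly in $L^\infty_t$, then}
\[
\E^{g_n[F_n]}_{s_n}[\xi_n]\longrightarrow F\xi\quad\text{in probability}.
\]

\noindent\emph{Proof.} Let $M:=\sup_n\|\xi_n\|_\infty$. In this proof, $r_k,A_k,D_k,p_k,q_k$ refer to $g_n[F_n]$, and so depend on $n$. For fixed $k$, we have $r_k\geq s_n$ and $r_k\to s$. Set
\[
V^n_k:=\E^{q_k}_{r_{k-1}}[\xi_n],\qquad W^n_k:=\E^{p_k}_{r_k}[\sigma_k\xi_n].
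\]
These variables are bounded by $M$, and we must show that $V^n_1\to F\xi$. In Steps 1 and 2 we fix $k$, omit it from the data of the test, and put $\zeta:=\sigma_k\xi$.

\textbf{Step 1.} We prove that
\[
\Pi_s\zeta\preceq W^n_k\preceq\Lambda(M,R_s\zeta).\tag{3.8}
\]
The value of $\E^{p_k}_{r_{k+1}}[\sigma_k\xi_n]$ is $S^n1_{A_{k+1}}+R^n1_{A_{k+1}^c}$. Here $S^n$ and $R^n$ are the values given by the two generators used after $r_{k+1}$.

The process $R_\cdot\zeta$ solves the BSDE with generator $\theta_r\cdot z+\frac m2|z|^2$. By Lemma 2.3(ii) and path continuity, $R^n\to R_s\zeta$ in probability.

By comparison, $\E^{j|z|}_s[\zeta]\preceq S^n\leq M$ for each fixed $j$. As $j\to\infty$, the left side increases to some $U\in L^\infty_s$. For every $Q\in\mathcal Q$ we have $U\geq E^Q[\zeta|\F_s]$, and hence $E^Q[U-\zeta]\geq0$. By density, $U\geq\zeta$. Therefore $S_s\zeta\preceq S^n$. Lemma 2.5 now gives (3.8).

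\textbf{Step 2.} Suppose that
\[
V^n_{k+1}\preceq b_n,\qquad\text{where }b_n\in L^\infty_{s_n}\text{ and }F\xi\leq b_n\leq M.\tag{3.9}
\]
We claim that $V^n_k\preceq b_n$. If $\sigma_k=1$ and $\kappa\lambda\geq2M$, we claim the stronger bound
\[
V^n_k\preceq\Psi(b_n)1_{D_k}+b_n1_{D_k^c},\qquad\text{where }\Psi(b):=\Gamma(R_s\xi,b)\vee F\xi.\tag{3.10}
\]

On $D_k^c$, we have $V^n_k=E_{r_{k-1}}[V^n_{k+1}]$, and $E_{r_{k-1}}[V^n_{k+1}]\preceq b_n$. On $D_k$, we have $V^n_k=\sigma_kX_n$, where $X_n$ is the value at $r_{k-1}$ of the $n$-th $u$-gate on $I_k$ with terminal value
\[
W^n_k1_{A_k}+\sigma_kV^n_{k+1}1_{A_k^c}.
\]

Let $\sigma_k=1$. By (3.8), (3.9), Lemma 2.5 and (3.5),
\[
X_n\preceq\Gamma(\Lambda(M,R_s\xi),b_n)\leq b_n.
\]
If $\kappa\lambda\geq2M$, then $\Lambda(M,R_s\xi)=R_s\xi$ by (3.1). This gives (3.10).

Let $\sigma_k=-1$. By the lower bounds in (3.8) and Lemma 2.5,
\[
\Gamma(\Pi_s\zeta,-b_n)\preceq X_n.\tag{3.11}
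\]
Since $S_{s_n}\zeta\leq S_s\zeta$, inequality (3.4) for $F_n^{\sigma_k}$ gives
\[
-F_n\xi\leq\phi\big(\Lambda(S_s\zeta,R_{s_n}\zeta)\big)\quad\text{on }D_k.
\]
The two sides converge in probability to $-F\xi$ and $\phi(\Pi_s\zeta)$. Hence
\[
P\big(D_k\cap\{-F\xi>\phi(\Pi_s\zeta)\}\big)\longrightarrow0.
\]
On the rest of $D_k$, we have $-b_n\leq-F\xi\leq\phi(\Pi_s\zeta)$. There the left side of (3.11) equals $-b_n$ by (3.5). So $V^n_k\preceq b_n$ in this case too.

\textbf{Step 3.} Fix a test $\pi$ with $\kappa\lambda\geq2M$, and let $\Psi$ be the corresponding random map in (3.10). Given $j$, choose $k$ such that $(\pi,1)$ occurs $j$ times among the first $k$ entries of the list. Start from $V^n_{k+1}\leq M$ and apply Step 2 $k$ times, using (3.10) at these occurrences. We obtain
\[
V^n_1\preceq\Psi^j(M)1_{D_\pi(F_n)}+M1_{D_\pi(F_n)^c}.
\]
The iterates $\Psi^j(M)$ do not depend on $n$. They decrease to a fixed point of $\Psi$, which is at most $\phi(R_s\xi)\vee F\xi$ by (3.5). Therefore
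\[
1_{D_\pi(F_n)}\Big(V^n_1-\big(\phi(R_s\xi)\vee F\xi\big)\Big)^+\longrightarrow0\quad\text{in probability}.
\]
Apply this to the finitely many tests of Lemma 3.2, with $\lambda\geq2M/\kappa$. It follows that $\limsup_nP(V^n_1>F\xi+4\varepsilon)\leq\varepsilon$. Thus $V^n_1\preceq F\xi$.

For $\sigma=-1$, the generator $(g_n[F_n])^\sigma$ is the one built from $F_n^\sigma$ and the list $(\pi_k,-\sigma_k)$. The same argument applied to $-\xi_n$ gives $F\xi\preceq V^n_1$.\ \ $\Box$

\section{$\F$-consistent nonlinear expectations}

We first characterize the continuous limits of $g$-expectations on finitely many dates.\\

\noindent\textbf{Theorem 4.1} \emph{Let $\mathbb T=\{0=t_0<\dots<t_N=T\}$, and let $\E_t:L^\infty_T\to L^\infty_t$, $t\in\mathbb T$, be continuous maps. The following are equivalent:}

\emph{(i) $\E$ is an $\F$-expectation on $\mathbb T$;}

\emph{(ii) there is a sequence $g_n\in\mathcal L$ for which (1.2) holds.}

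\noindent\emph{In this case, the $g_n$ can be chosen in $\mathcal L^z$ if and only if $\E$ is translation invariant.}\\

\noindent\emph{Proof.} Assume (ii). Properties (F1)--(F3) pass to the limit, and so does translation invariance when $g_n\in\mathcal L^z$. For $s\leq t$ in $\mathbb T$, Lemma 2.2 gives
\[
\E^{g_n}_s[\xi]=\E^{g_n}_s[\E^{g_n}_t[\xi]]\longrightarrow\E_s[\E_t[\xi]],
\]
which proves (F4).

Assume (i). The restriction $F^{(i)}$ of $\E_{t_{i-1}}$ to $L^\infty_{t_i}$ is a continuous $(t_{i-1},t_i)$-expectation. Let $g_n:=g_n[F^{(i)}]$ on $[t_{i-1},t_i)$, using (3.3) if $\E$ is translation invariant. Then (1.2) is trivial at $t_N$. If it holds at $t_i$, Proposition 3.3 with $s_n=t_{i-1}$ and $F_n=F^{(i)}$ gives
\[
\E^{g_n}_{t_{i-1}}[\xi]=\E^{g_n}_{t_{i-1}}\big[\E^{g_n}_{t_i}[\xi]\big]\longrightarrow\E_{t_{i-1}}\big[\E_{t_i}[\xi]\big]=\E_{t_{i-1}}[\xi].
\]
Backward induction completes the proof.\ \ $\Box$\\

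Since $\F_0$ is trivial, the case $\mathbb T=\{0,T\}$ reads as follows.\\

\noindent\textbf{Corollary 4.2} \emph{Let $\E:L^\infty_T\to\R$ be monotone and continuous, with $\E[c]=c$ for $c\in\R$. There are $g_n\in\mathcal L$ such that $\E^{g_n}_0[\xi]\to\E[\xi]$ for every $\xi\in L^\infty_T$. If $\E[\xi+c]=\E[\xi]+c$ for all $\xi$ and $c$, then the $g_n$ can be chosen in $\mathcal L^z$.}\\

To treat all dates at once, we need right continuity in time. It follows from the axioms and continuity in $\xi$.\\

\noindent\textbf{Lemma 4.3} \emph{Let $\E$ be a continuous $\F$-expectation on $[0,T]$. If $s_n>t$ and $s_n\to t$, then $\E_{s_n}[\xi]\to\E_t[\xi]$ in probability for every $\xi\in L^\infty_T$.}\\

\noindent\emph{Proof.} We may assume that $s_n$ is strictly decreasing. Set $Y_r:=\E_r[\xi]$ and $\bar Y:=\limsup_nY_{s_n}$. The filtration is right continuous, so $\bar Y\in L^\infty_t$.

For each $k$, choose $k'>k$ such that, with probability at least $1-1/k$, some $n\in[k,k']$ satisfies $|Y_{s_n}-\bar Y|<1/k$. Let $\nu_k$ be the earliest such time $s_n$, and let $\nu_k:=s_k$ if there is none. Then $\nu_k$ is a stopping time with finitely many values, and $Y_{\nu_k}\to\bar Y$ boundedly.

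By (F1), (F3) and (F4), $\E_{s_{n+1}}[Y_{\nu_k\wedge s_n}]=Y_{\nu_k\wedge s_{n+1}}$ for $k\leq n<k'$. Hence $\E_t[Y_{\nu_k}]=Y_t$. Letting $k\to\infty$ gives $\bar Y=\E_t[\bar Y]=Y_t$. The same argument applies to the lower limit.\ \ $\Box$\\

\noindent\textbf{Theorem 4.4} \emph{Let $\E$ be a continuous $\F$-expectation on $[0,T]$. There is a sequence $g_n\in\mathcal L$ for which (1.3) holds. If $\E$ is translation invariant, the $g_n$ can be chosen in $\mathcal L^z$.}\\

\noindent\emph{Proof.} \textbf{Step 1.} For each $n\geq3$, we construct $n^3$ generators $g^{n,j,l}$, where $1\leq j\leq n$ and $1\leq l\leq n^2$. Set $\delta:=T/n^2$. The \emph{windows} of index $j$ are the intervals
\[
[s-\delta,s],\qquad s=(in+j)\delta,\quad0\leq i\leq n-2.
\]
For each window, partition $\Omega$ into events $A^l_s$, $1\leq l\leq n^2$, of probability $n^{-2}$, determined by $B^1_s-B^1_{s-\delta}$. By the density argument at the beginning of Section 3, there is a bounded drift $\theta^{s,l}$ on the window, depending only on the increments of $B$ there, whose stochastic exponential $N^l_s$ satisfies
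\[
E\big|N^l_s-n^21_{A^l_s}\big|\leq1/n.\tag{4.1}
\]
Up to the first endpoint $s$ at which $A^l_s$ occurs, let $g^{n,j,l}$ be the linear generator with these drifts on the windows of index $j$, and zero between them. After this endpoint $s$, let it be $g_n[\E_s]$. If no $A^l_s$ occurs, use the first rule up to $T$. Then $g^{n,j,l}\in\mathcal L$. In the translation invariant case, we use (3.3), and $g^{n,j,l}\in\mathcal L^z$.

\textbf{Step 2.} Fix $t<T$ and $\xi$, and put $M:=\|\xi\|_\infty$. For large $n$, set
\[
V^n_s:=\E^{g_n[\E_s]}_s[\xi],\qquad e_n:=\sup_{t<s\leq t+2T/n}E\big|V^n_s-\E_t[\xi]\big|.
\]
By Lemma 4.3, assumption (A) holds for $F_n=\E_{s_n}$ and $F=\E_t$ whenever $t<s_n<T$ and $s_n\to t$. So Proposition 3.3 gives $e_n\to0$.

For all but at most two values of $j$, the time $t$ lies in no window of index $j$. Fix such a $j$. For large $n$, there is a next window $[s-\delta,s]$, and $s\leq t+2T/n$. Let $Y:=\E^{g^{n,j,l}}[\xi]$. Let $O\in\F_t$ be the event that none of the events $A^l$ of the earlier windows has occurred. Then $P(O^c)\leq1/n$.

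On $O$ we have $Y_t=E_t[N^l_sY_s]$, and on $O\cap A^l_s$ we have $Y_s=V^n_s$. Since $E_t[N^l_s]=1$, (4.1) gives
\[
E\big|Y_t-\E_t[\xi]\big|\leq\frac{4M}n+n^2E\Big[1_{A^l_s}\big|V^n_s-\E_t[\xi]\big|\Big].
\]
The variable $V^n_s$ does not depend on $l$. Averaging over $l$ and then over $j$, we get
\[
\frac1{n^3}\sum_{j,l}E\big|\E^{g^{n,j,l}}_t[\xi]-\E_t[\xi]\big|\leq\frac{8M}n+e_n\longrightarrow0.\tag{4.2}
\]

\textbf{Step 3.} List the generators $g^{n,j,l}$ in order of increasing $n$. The $n$-th block has $n^3$ terms, which is negligible compared with the total length of the preceding blocks. So (4.2) implies (1.3) for $t<T$. The case $t=T$ is trivial.\ \ $\Box$\\

\noindent\textbf{Remark 4.5} \emph{By (1.3), for each $(t,\xi)$, the values $\E^{g_n}_t[\xi]$ converge to $\E_t[\xi]$ in $L^1$ along a set of indices of density one. This set may depend on $(t,\xi)$. Consistency enters the proof of Theorem 4.4 only through Lemma 4.3. So, unlike (1.2), property (1.3) does not characterize consistency.}\\

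The following example shows that a limit cannot be avoided in these theorems.\\

\noindent\textbf{Example 4.6} The family $\E_t[\xi]:=(E_t[\xi^3])^{1/3}$ is a continuous $\F$-expectation. Let $\tau$ be the exit time of $B^1$ from $(-1,1)$, and let $\xi:=(B^1_{T\wedge\tau})^{1/3}$. Then $Y_t:=\E_t[\xi]=(B^1_{t\wedge\tau})^{1/3}$. If $Y$ solved a BSDE, It\^o's formula for $Y^3$ would give $3Y^2Z^1=1$ before $\tau$. By the occupation times formula,
\[
\int_0^T|Z_t|^2dt\geq\frac19\int_0^{T\wedge\tau}|B^1_t|^{-4/3}dt=\infty,
\]
which is impossible.

\section{Convex $g$-expectations}

A functional on $L^\infty_T$ is \emph{law invariant} if its value depends only on the law of its argument. Expected shortfall, in the form
\[
\mathrm{ES}_a(\xi):=\sup\{E[N\xi]:\ 0\leq N\leq1/a,\ E[N]=1\},\qquad0<a<1,
\]
is law invariant, continuous and coherent. By Corollary 4.2, it is a limit of $g$-expectations with generators in $\mathcal L^z$. We show that these generators cannot be convex in $z$. The stopping argument in Step 1 is in the spirit of the pasting arguments of Delbaen \cite{D}.\\

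\noindent\textbf{Theorem 5.1} \emph{Let $g_n\in\mathcal L^z$ be convex in $z$. Suppose that $\E^{g_n}_0[\xi]\to\rho(\xi)$ for every $\xi\in L^\infty_T$, where $\rho$ is continuous and law invariant. Then}
\[
\lim_{\delta\downarrow0}\frac{\rho(\delta\xi)}\delta=E[\xi],\qquad\forall\xi\in L^\infty_T.
\]
\emph{In particular, if $\rho$ is positively homogeneous, then $\rho=E$.}\\

\noindent\emph{Proof.} Write $\rho_n:=\E^{g_n}_0$. By Lemma 2.2, along any subsequence,
\[
\rho_n(\xi_n)\to0\quad\text{whenever }\xi_n\to0\text{ boundedly}.\tag{5.1}
\]
The functional $\rho$ is convex with $\rho(0)=0$. So the limit $\rho'(\xi):=\lim_{\delta\downarrow0}\rho(\delta\xi)/\delta$ exists. It is sublinear and law invariant, and $\delta\rho'(\xi)\leq\rho(\delta\xi)$ for $\delta>0$.

\textbf{Step 1.} We prove that, for events $C_n$ and along any subsequence,
\[
\rho_n(-1_{C_n})\to0\quad\Longrightarrow\quad\rho_n(2\cdot1_{C_n})\to0.\tag{5.2}
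\]
Choose integers $J_n\to\infty$ with $\rho_n(-1_{C_n})>-2^{-J_n}$ for large $n$. Set $Y_t:=\E^{g_n}_t[-1_{C_n}]\leq0$. For $0\leq j\leq J_n$, let $\tau_j$ be the first time at which $Y=-2^{-j}$, with $\tau_j=\infty$ if there is none. By path continuity, $\tau_{J_n}\leq\dots\leq\tau_0$ and $C_n\subset\{\tau_0\leq T\}$. The events
\[
O_j:=\{\tau_j\leq T<\tau_{j-1}\},\qquad1\leq j\leq J_n,
\]
are disjoint. On $\{\tau_j\leq T\}$,
\[
-2^{-j}=\E^{g_n}_{\tau_j}[Y_{\tau_{j-1}\wedge T}]\leq\E^{g_n}_{\tau_j}\big[-2^{1-j}1_{\{\tau_{j-1}\leq T\}}\big].
\]
Convexity gives $\E^{g_n}_{\tau_j}[a\eta]\geq a\E^{g_n}_{\tau_j}[\eta]$ for $a\geq1$. Take $a=2^{j+1}$ and add $4$. We obtain
\[
\E^{g_n}_{\tau_j\wedge T}[4\cdot1_{O_j}]\geq2\cdot1_{\{\tau_j\leq T\}}\geq2\cdot1_{C_n}.
\]
Hence $0\leq\rho_n(2\cdot1_{C_n})\leq\rho_n(4\cdot1_{O_j})$. Some $O_j$ has probability at most $1/J_n$. So (5.2) follows from (5.1).

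\textbf{Step 2.} Let $\epsilon$ take the values $\pm1$ with equal probability. We show that $c:=\rho'(\epsilon)\leq0$. Suppose that $c>0$.

For $N\geq1$, set $\delta:=N^{-2/3}$, $t_i:=iT/N$ and $\epsilon_i:=\operatorname{sgn}(B^1_{t_i}-B^1_{t_{i-1}})$. By law invariance, we can choose a strictly increasing sequence $n=n(N)$ such that
\[
\rho_n(\delta\epsilon_i)\geq c\delta/2,\qquad1\leq i\leq N.\tag{5.3}
\]
Define $b_i:=\delta^{-1}\E^{g_n}_{t_{i-1}}[\delta\epsilon_i]\in[-1,1]$, and
\[
X_k:=\delta\sum_{i\leq k}1_{\{b_i>0\}}\epsilon_i,\qquad K_k:=\delta\sum_{i\leq k}b_i^+.
\]
Let $\nu$ be the first $k$ with $|X_k|\vee K_k\geq1$, and let $\nu:=N$ if there is none. Then $|X_\nu|\vee K_\nu\leq2$.

Each increment of $X-K$ has zero conditional $g_n$-expectation. So $\rho_n(X_\nu-K_\nu)=0$. Also $X$ is a $P$-martingale with $E[\max_kX_k^2]\leq4N^{-1/3}$. Set $C:=\{K_\nu\geq1\}$. By convexity and (5.1),
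\[
0\geq\rho_n(-1_C)\geq\rho_n(-2K_\nu)\geq-\rho_n(2X_\nu)\longrightarrow0.
\]
Thus $\rho_n(2\cdot1_C)\to0$ by (5.2).

Outside $C\cup\{\max_k|X_k|\geq1\}$, we have $\nu=N$ and $K_N<1$. Hence
\[
\frac1N\sum_{i=1}^NE[b_i^+1_{C^c}]\leq\frac1{\delta N}+P\big(\max_k|X_k|\geq1\big)\leq5N^{-1/3}.
\]
So there is $i=i(N)$ such that $b_i^+1_{C^c}\to0$ boundedly. By (5.3), consistency, convexity and (5.1),
\[
\frac c2\leq\frac{\rho_n(\delta b_i)}\delta\leq\rho_n(b_i)\leq\frac12\rho_n(2\cdot1_C)+\frac12\rho_n(2b_i^+1_{C^c})\longrightarrow0.
\]
This is a contradiction.

\textbf{Step 3.} Let
\[
\mathcal V:=\{\xi\in L^\infty_T:\ \rho'(\xi)\leq E[\xi]\text{ and }\rho'(-\xi)\leq-E[\xi]\}.
\]
By sublinearity, $\mathcal V$ is a vector space on which $\rho'=E$. It contains the constants. It is closed under bounded convergence, because $\rho'(\xi)\leq\rho'(\xi_n)+\rho(\xi-\xi_n)$.

By Step 2, $1_A\in\mathcal V$ whenever $P(A)=1/2$. Two disjoint events $A,A'$ of equal probability can be completed, by the same event disjoint from both, to events of probability $1/2$. So $1_A-1_{A'}\in\mathcal V$. It follows that $\mathcal V$ contains the indicator of each cell of any partition into equally likely events. By closedness, it contains all indicators, and therefore $\mathcal V=L^\infty_T$.\ \ $\Box$

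\begin{center}
\textbf{Appendix: The basic gate}
\end{center}

\noindent\emph{Proof of Proposition 2.4.} Set $\Theta(x):=-G(-x,0)$. By Lemma 2.3(i), $G$ is nondecreasing in each variable and $G(a+c,b+c)=G(a,b)+c$. Hence $G$ is continuous, $G(a,b)=b-\Theta(b-a)$, and $\Theta$ is nondecreasing with $\Theta(0)=0$.

\textbf{Step 1.} Let $p(x):=x^2/(1-x)$ for $0\leq x<1$, and $p(x):=0$ for $x\leq0$. We have
\[
p+\tfrac12p'\leq16(\sqrt p+p^2).\tag{a.1}
\]
Indeed, for $0\leq x\leq1/2$, the left side is at most $4x\leq4\sqrt p$. For $1/2\leq x<1$, it is at most $(1-x)^{-2}\leq16p^2$.

The function $w(x):=\int_{-\infty}^xp(v)dv$ is $C^2$ on $(-\infty,1)$ and tends to infinity at $1$. Let $X_t:=B^1_t+t$. For $a>0$, let $U^a$ be the process $w(X)$ stopped when it reaches $a$. On $A$ we have $X_1>1$, so $U^a_1\geq a1_A$. Before it is stopped,
\[
dU^a_t=(p+\tfrac12p')(X_t)dt+p(X_t)dB^1_t,
\]
and $p(X_t)$ is bounded. By (a.1) and Lemma 2.3(i), $G(a,0)\leq U^a_0=0$. Thus $\Theta=0$ on $(-\infty,0]$.

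\textbf{Step 2.} Let $p_0$ be the maximum of $p$ on $\{w\leq1\}$. On this set, $p^2\leq p_0^{3/2}\sqrt p$. So by (a.1), for small $\varepsilon>0$,
\[
\varepsilon(p+\tfrac12p')\leq16\varepsilon(1+p_0^{3/2})\sqrt p\leq16\big(\sqrt{\varepsilon p}-\varepsilon^2p^2\big)=h(-\varepsilon p,0,\dots,0).
\]
The reversed form of Lemma 2.3(i) applies to $-\varepsilon U^1$, whose terminal value is at most $-\varepsilon1_A$. It gives $G(-\varepsilon,0)\geq0$. Thus $\Theta(\varepsilon)=0$.

\textbf{Step 3.} We have $h(z)\leq16-8|z|^2$. For $\eta=a1_A+b1_{A^c}$, the process
\[
16(1-t)-\frac1{16}\log E_t[e^{-16\eta}]
\]
is a bounded solution of the BSDE with generator $16-8|z|^2$ and terminal value $\eta$. By Lemma 2.3(i),
\[
G(a,b)\leq16+a+\frac{\log2}{16}\leq a+17.
\]
Hence $\Theta(x)\geq x-17$. So $\kappa:=\max\{x:\Theta(x)=0\}$ is finite and positive, and (2.4) holds.\ \ $\Box$

\end{document}
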